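# Nonlinear interferometry at the limit set by atom loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic interactions can both entangle a probe and magnify the signal it acquires, so that an interferometer beats the standard quantum limit with a noisy detector [1–3]. The magnification has been realized by reversing the interaction [4], by cyclic dynamics [5] and by squeezing echoes [6,7]. Each takes time, during which atoms are lost, and the best protocol under loss has not been identified. Here we solve this optimization problem for large condensates with any two-body interaction. With maximal squeezing rate $\lambda$ and loss rate $\gamma$, the optimal metrological gain is $1+2\lambda/\gamma$ for ideal detection. It is $\lambda/\gamma-\gamma/(4\lambda)$ once the detection noise exceeds an explicit threshold. The upper bound covers arbitrary control fields, durations, sign flips of the interaction and non-Gaussian states. A time-forward echo attains it from the mean of one population, whereas the cyclic interferometer of Ref. [5] falls short by at least a factor of 1.9 for weak loss. For the $^{87}$Rb rates of that experiment, the optimum at large atom number is 24.3 decibels.

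---

Entanglement allows a phase to be measured below the standard quantum limit (SQL) of independent particles [8]. In a Bose–Einstein condensate it is created by collisions at a finite rate, in competition with atom loss. A nonlinear interferometer faces this competition twice: in the splitting stage that prepares the probe, and in the recombining stage that makes the phase readable.

Liu *et al.* [5] showed that recombining does not require time reversal. They let a spinor condensate complete one cycle of spin mixing and observed a gain of 3.87 dB (about 5 dB in the journal version). Lossless simulations of related cycles display Heisenberg scaling [9]. Mao *et al.* [7] later reached 16.6 dB with a shorter, pumped-up [10] squeezing echo. These results leave open whether deeper nonlinear evolution, optimal control or true time reversal would do better.

Existing theory does not decide this question. Dissipation has been analysed for particular squeezing and echo sequences [11–14]. The general bounds of noisy metrology [15–18] allow perfect preparation and readout, and give no restriction beyond the Heisenberg limit when the phase is imprinted instantaneously. Speed limits for unitary preparation [19] cease to restrict the gain at long times.

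Here we derive a bound that includes loss during both stages, holds for every protocol, and is attained. The idea is that each lost atom is a random sample of the condensate, and so gives the environment an estimate of the operator that generates the phase. Interactions can spoil this estimate only at a bounded exponential rate. The atoms lost shortly before and after the encoding therefore limit the sensitivity, whatever happens at other times.

We consider $N$ bosons with $d$ internal states in one spatial mode, all initially in the same state. When $n$ atoms remain, the Hamiltonian is

$$H(t)=\frac{c(t)}{n}\sum_{i<j}w_{ij}+\sum_i h_i(t),\qquad |c(t)|\le \bar c . \tag{1}$$

The pair interaction $w$ is fixed, Hermitian and symmetric under exchange. The single-particle control $h$ is arbitrary and may contain instantaneous pulses. Both $c$ and $h$ may depend on $n$, and $c$ may change sign. Loss follows the master equation $\dot\varrho=-i[H,\varrho]+\gamma\sum_k\mathcal D[a_k]\varrho$, as in Ref. [5], so the mean atom number is $N(t)=Ne^{-\gamma t}$.

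A condensate in the single-particle state $\zeta$ is squeezed at a rate of at most

$$\lambda_\zeta=\bar c\max_{u\perp\zeta,\ |u|=1}|\langle uu|w|\zeta\zeta\rangle|,\qquad \lambda=\max_\zeta\lambda_\zeta . \tag{2}$$

We assume $0<\gamma\le\lambda/2$. Spin mixing [20] has $w=\mathbf S\cdot\mathbf S$, $c=c_2$ and $h=-q|0\rangle\langle0|$, where $q$ is the quadratic Zeeman shift. In the Cartesian basis $e_x,e_y,e_z=|0\rangle$, one has $w=\mathrm{SWAP}-|\Omega\rangle\langle\Omega|$ with $\Omega=\sum_\alpha e_\alpha\otimes e_\alpha$. Hence $\lambda_\zeta=|c_2|\,|\zeta\cdot\zeta|$ and $\lambda=|c_2|$. Twisting by $\chi J_z^2$ has $\lambda=|\chi|N/2$.

A *protocol* consists of splitting for a time $t_1$, encoding by $e^{i\phi N_0/2}$, and recombining for a time $t_2$. The detector returns $n$ and the fraction $\rho_0=(N_0+\nu)/n$, where $\nu$ is Gaussian noise of standard deviation $\sigma$. For $\sigma=0$ we allow any final measurement. Let $F$ be the Fisher information of the output at the working point, so that $(\Delta\phi)^2\ge1/F$. Define

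$$N_1=N(t_1),\qquad G=\frac{4F}{N_1},\qquad m=\frac{\gamma N_1}{\lambda}.$$

Thus $G$ is the gain over the SQL $2/\sqrt{N_1}$, and $m$ is the number of atoms lost per squeezing time. The results are expressed through

$$R(t_1,t_2)=e^{-(2\lambda+\gamma)t_1}+\gamma\int_{-t_1}^{t_2}e^{\gamma s-2\lambda|s|}\,ds+\frac{4\sigma^2}{N_1}\,e^{-2(\lambda-\gamma)t_2}. \tag{3}$$

Its three terms come from the initial projection noise, the lost atoms and the detector.

**Theorem 1.** *There are constants $C,\kappa>0$, depending only on $d$ and $w$, such that every protocol obeys*

$$G\le G_*\,(1+Cm^{-\kappa}),\qquad \frac1{G_*}=\frac{\gamma}{2\lambda+\gamma}+\min\Big\{\frac{4\sigma^2}{N_1},\ \frac{\gamma}{2\lambda-\gamma}\Big\}. \tag{4}$$

*More precisely, set $t_i^*=t_i$ if $\lambda t_i\le2\kappa\ln m$, and $t_i^*=\infty$ otherwise. Then*

$$G\le\frac1{R(t_1^*,t_2^*)}+C\,\frac\lambda\gamma\,m^{-\kappa}. \tag{5}$$

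All proofs are given in Methods. The error terms are uniform in the controls, the durations and $\gamma/\lambda$, and no Gaussian or undepleted-pump assumption is made. Together with the elementary bound $G\le N_1+1$, the theorem gives $G\le C'\lambda/\gamma$ at every atom number. Heisenberg scaling must therefore end at $N$ of order $\lambda/\gamma$.

The bound is reached without changing the sign of $c$. The condensate is held at a state $\zeta$ with $\lambda_\zeta=\lambda$ and squeezed along the best direction $u$. A pulse $V$ splits it evenly for the encoding, and $V^\dagger$ undoes the splitting. A phase of $\pi/2$ on the modes orthogonal to $\zeta$ then exchanges the squeezed and amplified quadratures. After the second evolution, $V$ is applied again and $\rho_0$ is measured.

**Theorem 2.** *For any $w$, and constant $c$ of either sign with $|c|=\bar c$, this echo gives*

$$(\Delta\phi)^2=\frac{(\Delta\rho_0)^2}{|\partial_\phi\langle\rho_0\rangle|^2}\bigg|_{\phi=0}=\frac{4R(t_1,t_2)}{N_1}\,[1+o(1)] \tag{6}$$

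*as $N\to\infty$ with $\lambda,\gamma,t_1,t_2$ and $\sigma^2/N$ fixed.*

For $^{87}$Rb the evolution is spin mixing at $q=|c_2|$, and $V$ is a spinor-phase shift followed by a $\pi/4$ radio-frequency (RF) rotation. Apart from the last pulse, this is the sequence of Mao *et al.* [7], which builds on Refs. [6,10]. Equation (6) is also what a linearized calculation predicts. The new conclusion is that no protocol does better: $1/R$ is the exact large-$N$ optimum for each pair of durations, and its supremum is $G_*$.

We next compare with the cyclic interferometer. Its two stages last of order $(\ln N)/\lambda$ each, and it operates near $\phi=0$.

**Theorem 3.** *Consider spin mixing from $|0\rangle^{\otimes N}$ with constant $c_2<0$, $q=|c_2|$ and no pulses. Let $N_1,t_1,t_2\to\infty$ and the working point tend to zero, at fixed $\lambda$ and $\gamma$. For any final measurement,*

$$\limsup G\le\Big(\frac1{1.9}+\epsilon\Big)\frac\lambda\gamma , \tag{7}$$

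*where $\epsilon\to0$ as $\gamma/\lambda\to0$.*

For weak loss the cycle thus lies more than 2.7 dB below the optimum, even with full counting statistics. Along the cycle, the squeezing rate vanishes exactly where the populations are best balanced for encoding.

Equation (4) also determines when nonlinear recombining is useful. It improves the optimal gain precisely when

$$\sigma^2>\frac{\gamma N_1}{4(2\lambda-\gamma)}\simeq\frac m8 .$$

Above this threshold, $G_*=\lambda/\gamma-\gamma/(4\lambda)$ independently of $\sigma$. For weak loss, robustness to detection noise therefore costs 3 dB, and time reversal cannot recover it. For $\sigma^2=O(N)$, the choice $t_1=t_2=\lambda^{-1}\ln(\lambda/\gamma)$ gives a gain of $\lambda/\gamma$ up to a relative error $O[(\gamma/\lambda)\ln(\lambda/\gamma)]$. This remains true when the SQL refers to the initial atom number.

Reference [5] has $|c_2|=2\pi\times3.85$ Hz, $\gamma=0.09\ \mathrm{s}^{-1}$, $N=26500$ and $\sigma\approx20$. The noise threshold is then 3.5 atoms. The leading terms give an optimum of 24.3 dB, or 27.3 dB with ideal detection, against at most 21.5 dB for the cycle.

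These figures are large-$N$ values, and we report no experiment or simulation. The constants in Theorem 1 are not optimized and do not certify the figures at $m\approx100$. Theorem 1 covers the drift of $c_2$ with atom number and, by convexity, random RF fields; Theorems 2 and 3 omit both. Whether $G_*$ remains attainable for all $\lambda/\gamma\ll N$ is open. Loss confined to one spin component lies outside our assumptions and can permit better scaling [21]. For large condensates with state-independent loss, a higher gain requires a larger ratio of interaction rate to loss rate.

## Methods

### Loss record and Fisher information

Label the atoms and give atom $j$ an independent exponential lifetime $\tau_j$ of rate $\gamma$. Freeze each atom when it is lost, and evolve the survivors by Eq. (1). On symmetric $n$-atom states, $\sum_k a_k\varrho a_k^\dagger=n\,\mathrm{Tr}_1\varrho$. Tracing out the lost atoms and averaging therefore reproduces the master equation.

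For a fixed *record* $\{\tau_j\}$, the $N$ atoms are in a pure state $\Psi(t)$. It evolves by a unitary $U(t,t')$ and is symmetric in the survivors. We write $n_j$ for the number of atoms just before $\tau_j$. Constants $C$ depend only on $d$ and $w$, and may change between lines.

We use three standard facts [8,15,16].

- If a label has $\phi$-independent probabilities, $F$ is at most the average Fisher information conditioned on that label.
- $F$ is at most the quantum Fisher information at any stage after the encoding.
- If $\Psi_\phi$ purifies the accessible state and $O$ is a Hermitian operator on the environment, then

$$F\le4\,\|\partial_\phi\Psi_\phi-iO\Psi_\phi\|^2 . \tag{8}$$

The last fact holds because $e^{-i\phi O}\Psi_\phi$ is another purification.

### Linearized dynamics

For a unit vector $\zeta$ and $v\perp\zeta$, define

$$Q=1-|\zeta\rangle\langle\zeta|,\qquad x(v)=|v\rangle\langle\zeta|+|\zeta\rangle\langle v|,\qquad \mathcal N=\sum_iQ_i,\qquad Z(v)=\sum_ix_i(v).$$

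The sums run over survivors. Define the mean field by $\langle a|w_\zeta|b\rangle=\langle a\zeta|w|b\zeta\rangle$. On $\zeta^\perp$, define a Hermitian map $J$ and an antilinear map $B$ by

$$\langle a|Jv\rangle=\langle a\zeta|w|\zeta v\rangle,\qquad \langle a|Bv\rangle=\langle av|w|\zeta\zeta\rangle .$$

Let $\zeta(t)$ and $v(t)$ solve

$$i\dot\zeta=(h+cw_\zeta)\zeta,\qquad i\dot v=(h+cw_\zeta)v+c\,(Jv-Bv). \tag{9}$$

Pulses, including the encoding at the working point, act on both vectors. Orthogonality is preserved, and only $B$ changes $|v|$. Equation (2) gives

$$|v(t)|\le|v(t_1)|\,e^{\Lambda(t)},\qquad \Lambda(t)=\Big|\int_{t_1}^t\lambda_{\zeta(t')}dt'\Big|\le\lambda|t-t_1| . \tag{10}$$

The next estimates are of the type used in mean-field theory [22,23]. We abbreviate $Z=Z(v(t))$.

**Lemma 1.** *Between losses,*

$$\|(\partial_tZ+i[H,Z])\Psi\|\le C\lambda|v|\,\|(\mathcal N+1)\Psi\| . \tag{11}$$

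*For all $t\ge t'$,*

$$\|(\mathcal N+1)\Psi(t)\|\le e^{C\lambda(t-t')}\|(\mathcal N+1)\Psi(t')\| . \tag{12}$$

*Proof.* In the frame generated by $h+cw_\zeta$, the vector $\zeta$ is constant. Up to a scalar, the Hamiltonian becomes

$$H'=\frac cn\Big(\sum_{i<j}K_{ij}-\sum_iw_{\zeta,i}\Big),\qquad K=w-w_\zeta\otimes1-1\otimes w_\zeta+\langle\zeta\zeta|w|\zeta\zeta\rangle .$$

By construction, $\langle a\zeta|K|b\zeta\rangle=0$ for all $a,b$.

Let $b_0$ annihilate $\zeta$, and let $b_k$, $k\ge1$, annihilate the excited modes. Consider a number-conserving quartic monomial $M$ with $r\ge2$ excited factors. Since $\mathcal N\le n$,

$$n^{-1}\|M\Psi\|\le Cn^{1-r/2}\|(\mathcal N+1)^{r/2}\Psi\|\le C\|(\mathcal N+1)\Psi\| . \tag{13}$$

The commutator of $\sum K_{ij}$ with $Z$ is the two-body operator with kernel $K'=[K,x\otimes1+1\otimes x]$. Direct evaluation gives

$$\langle\zeta\zeta|K'|\zeta\zeta\rangle=0,\qquad \langle a\zeta|K'|\zeta\zeta\rangle=\langle a|Jv-Bv\rangle\quad(a\perp\zeta).$$

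Its terms with fewer than two excited factors therefore contribute

$$ic\sum_{k\ge1}(Jv-Bv)_k\,b_k^\dagger b_0\Big(1-\frac{\mathcal N+1}{n}\Big)+\mathrm{h.c.}$$

to $i[H',Z]$. By Eq. (9), the leading part cancels $\partial_tZ$. The correction obeys the bound in Eq. (11), because $\|b_k^\dagger b_0\|\le n$. The remaining two-body terms obey it by Eq. (13). The one-body part of $H'$ contributes an operator of norm at most $C\lambda|v|$. This proves Eq. (11).

Every monomial in $\sum K_{ij}$ has $r\ge2$, and the one-body monomials also satisfy the final bound in Eq. (13). If $M$ changes $\mathcal N$ by $s$, then $|s|\le2$ and

$$[(\mathcal N+1)^2,M]=sM(2\mathcal N+2+s).$$

Cauchy–Schwarz and Eq. (13) for $M^\dagger$ give $\frac{d}{dt}\langle(\mathcal N+1)^2\rangle\le C\lambda\langle(\mathcal N+1)^2\rangle$. A loss removes one of the commuting projectors from $\mathcal N$ and cannot increase this moment. Equation (12) follows. ∎

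### Localization by lost atoms

Lemma 1 is useful only when most atoms share one state, which can fail after a long evolution. We restore this property by conditioning on measurements of the lost atoms. These measurements are a device of the proof. The argument is in the spirit of quantum de Finetti theorems [24] and of localization by decoherence [25], but must allow for interactions between successive losses.

**Lemma 2.** *Suppose that at least $d^2k$ atoms are lost in $[t-\Delta,t]$, and that $n=n(t)>k\ge1$. There are projective measurements on these atoms, and an outcome-dependent $\zeta$, such that the conditional states obey*

$$\mathbb E\,\|\mathcal N\Psi(t)\|^2\le Cn^2\delta^4,\qquad\delta=k^{-1/2}+\lambda\Delta .$$

*Proof.* Work in the interaction picture of $h$. Let $g_1,\dots,g_{d^2}$ be a Hilbert–Schmidt orthonormal basis of Hermitian matrices, so that $\|g_r\|\le1$. Measure each $g_r$ on $k$ of the last $d^2k$ lost atoms, and call the sample mean $\hat g_r$. Let $A_r$ be the operator that averages $g_r$ over the current survivors.

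Fix $r$. After $\ell$ of its samples have been taken, with sum $S$, put $Y=S-\ell A_r$. We follow $\mathbb E\langle e^{\theta Y}\rangle$ for $|\theta|\le1$.

Between losses, $e^{\theta Y}$ is a product of single-atom operators. With $n'>k$ atoms present, conjugation by $e^{\pm\theta Y/2}$ changes each $w_{ij}$ by at most $C|\theta|k/n'$. Summing over pairs gives

$$\tfrac d{dt}\langle e^{\theta Y}\rangle\le C\lambda k|\theta|\,\langle e^{\theta Y}\rangle .$$

At a loss, let $y$ be the value of $g_r$ on the departing atom. If that atom is assigned to another basis element, we may still compute as though $g_r$ were measured, since its outcome is averaged over. The increment of $Y$ is

$$(y-A_r)\Big(\chi+\frac{\ell+\chi}{n'-1}\Big),$$

where $\chi=1$ if the atom is a sample for $r$, and $\chi=0$ otherwise. All operators here commute. By permutation symmetry, the increment has mean zero given $A_r$ and the earlier outcomes. Its modulus is at most 4, so Hoeffding's lemma bounds the growth factor by $e^{8\theta^2}$.

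At time $t$ we thus have $\mathbb E\langle e^{\theta Y}\rangle\le\exp(8d^2k\theta^2+C\lambda\Delta k|\theta|)$. Taking $\theta=\pm1/(k\delta)$ bounds the right side by a constant, and hence

$$\mathbb E\langle(A_r-\hat g_r)^4\rangle\le C\delta^4 . \tag{14}$$

Let $\mu_0\ge\mu_1\ge\dots$ be the eigenvalues of $\sum_r\hat g_rg_r$. Choose $\zeta$ to be its top eigenvector, and let $\hat n_l$ be the occupations of its eigenmodes. Since $\sum_rg_r\otimes g_r=\mathrm{SWAP}$, on symmetric states

$$D:=\sum_r(A_r-\hat g_r)^2=\frac{d-1}n+\sum_l\frac{\hat n_l}{n}\Big(1-2\mu_l+\sum_{l'}\mu_{l'}^2\Big).$$

The bracket is nonnegative for $l=0$. For $l\ge1$ it is at least $(1-\mu_l)^2+\mu_0^2\ge1/2$. Thus $D$ commutes with $\mathcal N$ and $\mathcal N\le2nD$. It follows that $\|\mathcal N\Psi\|\le2n\sum_r\|(A_r-\hat g_r)^2\Psi\|$, and Eq. (14) completes the proof. ∎

### Information held by the environment

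Fix a record and a window $[t_s,t_f]$ containing $t_1$. Fix $\zeta(t_s)$, equal to the initial single-particle state if $t_s=0$. Solve Eq. (9) with $v(t_1)=\frac12Q|0\rangle\langle0|\zeta\rangle$. With $p=|\langle0|\zeta(t_1)\rangle|^2$, we have at $t_1$

$$\frac{N_0}2=\frac{np}2+Z+\frac12\sum_i\big[Q(|0\rangle\langle0|-p)Q\big]_i,\qquad |v(t_1)|^2=\frac{p(1-p)}4\le\frac1{16}. \tag{15}$$

The last operator has norm at most $\|\mathcal N\Psi\|/2$ when applied to $\Psi$.

Write $\Psi_f=\Psi(t_f)$ and $[X]_t=U(t_f,t)X\Psi(t)$, so that $\partial_\phi\Psi_f=i[N_0/2]_{t_1}$. Let $x_j$ denote $x(v(\tau_j))$ acting on the lost atom $j$. It commutes with all later evolution. For $t'<t$, therefore,

$$[Z]_t-[Z]_{t'}=-\sum_{t'<\tau_j\le t}x_j\Psi_f+\int_{t'}^t\big[\partial_sZ+i[H,Z]\big]_s\,ds . \tag{16}$$

Up to the integral and operators on the environment, $[Z]_{t_1}$ can thus be replaced by $[Z]_t$ at any time in the window. We obtain three kinds of replacement vector.

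*Lost atoms.* For each loss in the window, take $e_j=[Z-n_jx_j]_{\tau_j^-}$. Let $\Pi$ be the symmetrizer on the $n_j$ atoms then present. Since $\Pi\,n_jx_j\Psi=Z\Psi$,

$$(Z-n_jx_j)\Psi=-(1-\Pi)\,n_jx_j\Psi .$$

This vector has norm at most $n_j|v(\tau_j)|$ and is orthogonal to every vector symmetric in those atoms. Each earlier $e_l$, transported to time $\tau_j$, has this symmetry. Hence the $e_j$ are mutually orthogonal.

*Initial state.* If $t_s=0$, take also $e_{\rm in}=[Z]_0$. Its squared norm is $N|v(0)|^2$. By symmetry it is orthogonal to every $e_j$.

*Detector.* If $t_f=t_1+t_2$ and $\sigma>0$, represent the detector by a Gaussian pointer of position variance $\sigma^2$ and momentum $P$, coupled by $e^{-iN_0P}$. After the coupling, all atoms belong to the environment. Put $\eta=\langle e^{iP}\rangle=e^{-1/(8\sigma^2)}$.

Decompose $Z=Z_0+Z_++Z_-$ according to the change it makes in $N_0$. Subtract the environment operator $Z_0+(Z_++Z_-)/\eta$. Pulled back through the coupling, the difference is

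$$e_{\rm det}=\big[(1-e^{iP}/\eta)Z_++\mathrm{h.c.}\big]\,\Psi_f\otimes|\text{pointer}\rangle .$$

The bracket has zero mean in the pointer state. So $e_{\rm det}$ is orthogonal to all the preceding vectors, each tensored with that state. At fixed $P$, the bracket has norm at most $n|v|\,|1-e^{iP}/\eta|$. Hence

$$\|e_{\rm det}\|^2\le n(t_f)^2|v(t_f)|^2\,(e^{1/(4\sigma^2)}-1).$$

By Eq. (10), each vector satisfies $\|e_\alpha\|^2\le|v(t_1)|^2/\Sigma_\alpha$, where $\Sigma_\alpha$ is the corresponding term of

$$\Sigma=\frac{e^{-2\Lambda(0)}}N+\sum_{t_s<\tau_j<t_f}\frac{e^{-2\Lambda(\tau_j)}}{n_j^2}+\frac{e^{-2\Lambda(t_f)}}{n(t_f)^2(e^{1/(4\sigma^2)}-1)} . \tag{17}$$

The first and last terms are included only when their vectors are available.

Average the replacements with weights $\Sigma_\alpha/\Sigma$. By orthogonality, the average has squared norm at most $|v(t_1)|^2/\Sigma$. Equation (8) and Lemma 1 now bound the conditional Fisher information:

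$$F_{\rm cond}\le4\Big(\frac{|v(t_1)|}{\sqrt\Sigma}+\mathcal R\Big)^2,\qquad \mathcal R=Ce^{C\lambda(t_f-t_s)}\|(\mathcal N+1)\Psi(t_s)\| . \tag{18}$$

### Upper bound on the gain

We prove Theorem 1. Every record satisfies $F_{\rm cond}\le n(t_1)^2/4$, so $G\le N_1+1=m\lambda/\gamma+1$. This proves Eq. (5) for bounded $m$, and we may take $m$ large.

Let $T=\kappa\lambda^{-1}\ln m$, with $\kappa\le1/12$ fixed below. Set $t_s=0$ if $t_1\le2T$, and $t_s=t_1-T$ otherwise. Set $t_f=t_1+t_2$ if $t_2\le2T$, and $t_f=t_1+T$ otherwise. Put $\Delta=m^{-1/3}/\lambda$. Let $f(t)=e^{-2\lambda|t-t_1|}N_1^2/N(t)^2$ in the window, and $f=0$ outside it.

Call a record *typical* if the following hold.

1. $|n(t)/N(t)-1|\le m^{-1/3}$ for all $t\le t_f$.
2. If $t_s>0$, at least $m^{2/3}/2$ atoms are lost in $[t_s-\Delta,t_s]$.
3. $\sum_jf(\tau_j)$ is at least its mean minus $m^{2/3}$.

For condition 1, $n(t)/N(t)$ is a martingale and $N(t_f)\ge2m^{1-\kappa}$. Doob's inequality therefore extends the binomial Chernoff bound to the whole interval. In condition 2, the count is binomial with mean at least $m^{2/3}$. In condition 3, the terms are independent and lie in $[0,1]$, and their sum has mean

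$$\gamma N_1\int_{t_s-t_1}^{t_f-t_1}e^{\gamma s-2\lambda|s|}ds\le2m .$$

Chernoff bounds show that a record is atypical with probability at most $C\exp(-m^{1/4}/C)$. Since $\mathbb E\,n(t_1)^4\le CN_1^4$, Cauchy–Schwarz bounds the contribution of these records to $G$ by $C(\lambda/\gamma)/m$.

Now fix a typical record. Use $\Lambda\le\lambda|t-t_1|$ and $(e^y-1)^{-1}\ge y^{-1}-\frac12$ in Eq. (17). Truncating the integral in Eq. (3) at distance $T$ changes it by at most $C(\gamma/\lambda)m^{-\kappa}$. Moreover $N_1R\ge N_1\gamma/(2\lambda+\gamma)\ge2m/5$. Conditions 1 and 3 therefore give

$$N_1\Sigma\ge R(t_1^*,t_2^*)\,(1-Cm^{-\kappa}),\qquad \Sigma^{-1/2}\le CN_1m^{-1/2}. \tag{19}$$

If $t_s=0$, then $\mathcal N\Psi(0)=0$. Otherwise apply Lemma 2 at $t_s$ with $k=\lfloor m^{2/3}/(2d^2)\rfloor$, so that $\delta\le Cm^{-1/3}$. Its outcomes precede the encoding, so we may condition on them. In both cases, since $t_f-t_s\le4T$,

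$$\mathbb E\,\mathcal R^2\le Cm^{C\kappa}N_1^2m^{-4/3}\le CN_1^2m^{-7/6} \tag{20}$$

once $\kappa$ is small enough. Inserting Eqs. (19) and (20) into Eq. (18) gives

$$G\le\frac{1+Cm^{-\kappa}}{R(t_1^*,t_2^*)}+CN_1m^{-13/12}.$$

Since $N_1/m=\lambda/\gamma$, this proves Eq. (5).

Finally, split the integral in Eq. (3) at $s=0$. The splitting part of $R$ is a convex combination of $1$ and $\gamma/(2\lambda+\gamma)$. The recombining part is at least a convex combination of $4\sigma^2/N_1$ and $\gamma/(2\lambda-\gamma)$. Thus $R\ge1/G_*$, with equality approached for $t_1\to\infty$ and either $t_2=0$ or $t_2\to\infty$. As $G_*\ge15\lambda/(16\gamma)$, Eq. (4) follows. ∎

### Sensitivity of the echo

We prove Theorem 2. Start in a state $\zeta$ with $\lambda_\zeta=\lambda$, and set $h=-cw_\zeta-cJ$, extending $J$ by $J\zeta=0$. Equation (9) becomes $\dot\zeta=0$ and $\dot v=icBv$.

The map $icB$ is symmetric for the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$. By Eq. (2), its largest eigenvalue is $\lambda$. Let $u$ be a unit eigenvector for it. By antilinearity, $iu$ has eigenvalue $-\lambda$. For $^{87}$Rb, $\zeta=e_z$ gives $w_\zeta=0$, $J=Q$ and $Bv=-\bar v$, so that $q=|c_2|$ and $u=e^{i\pi/4}e_x$.

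Choose $V$ with $V^\dagger|0\rangle=(\zeta+iu)/\sqrt2$. Then

$$V^\dagger N_0V=\tfrac12\big[n+Z(iu)-\mathcal N'\big], \tag{21}$$

where $\mathcal N'\le\mathcal N$ counts atoms orthogonal to both $\zeta$ and $u$. The echo pulse is $|\zeta\rangle\langle\zeta|+iQ$. At $\phi=0$, Eq. (9) has the solution

$$v(t)=e^{\lambda(t_2-|t-t_1|)}\times\begin{cases}u,&t<t_1,\\ iu,&t>t_1,\end{cases}$$

which equals $iu$ at $t_f=t_1+t_2$.

Records violating condition 1 have probability smaller than any power of $N$ and contribute negligibly; for $n=0$ we set $\rho_0=1/2$. On the other records, Lemma 1 gives $\|(\mathcal N+1)\Psi\|=O(1)$ throughout.

Put $z=Z/n$. At a loss, $z$ changes by $(Z-n_jx_j)/[n_j(n_j-1)]$. Hence

$$[z]_{t_f}=\frac{e_{\rm in}}N+\sum_j\frac{e_j}{n_j(n_j-1)}+O(N^{-1}). \tag{22}$$

By Eq. (21), the measured quantity is $\rho_0-\frac12=z/2+\nu/n-\mathcal N'/(2n)$. Use the orthogonality and norm bounds of the $e_\alpha$, and average over records. This gives

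$$(\Delta\rho_0)^2\le\frac{e^{2\lambda t_2}R(t_1,t_2)}{4N_1}\,[1+o(1)] . \tag{23}$$

Up to a scalar and a term of norm $O(1)$ on $\Psi$, the phase generator is $Z(iu)/4$, acting just before the echo pulse. The vector $[Z(iu)]_{t_1^-}$ has norm $O(\sqrt N)$ and is orthogonal to every $e_j$ with $\tau_j>t_1$. Start the expansion (22) at $t_1^-$ instead of $0$. We obtain

$$\partial_\phi\langle\rho_0\rangle=\frac{e^{\lambda t_2}}{8n}\big\langle i[Z(u),Z(iu)]\big\rangle_{t_1^-}+O(N^{-1/2})=-\frac{e^{\lambda t_2}}4+O(N^{-1/2}),$$

because $i[x(u),x(iu)]=-2(|\zeta\rangle\langle\zeta|-|u\rangle\langle u|)$. With Eq. (23), this gives the upper bound on $(\Delta\phi)^2$ in Eq. (6). Equation (5) gives the matching lower bound. ∎

### Sensitivity of the cyclic interferometer

We prove Theorem 3. Apply Lemma 2 and Eq. (18) as above, now with a window $[t_1-T,t_1+T]$ whose length is independent of $N$. The functions $e^{-2\Lambda}$ are bounded and uniformly Lipschitz. Condition 1 and summation by parts therefore replace the sum in Eq. (17) by its integral, uniformly in $\zeta$:

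$$G\le\mathbb E\,\frac{4p(1-p)}{\gamma\int_{-T}^Te^{\gamma s-2\Lambda(t_1+s)}ds}+o(1). \tag{24}$$

The expectation is over typical records and the outcomes of Lemma 2, and the ratio is bounded.

We first locate $\zeta$. The observables $L_z/n$ and $H/n+q$ are conserved between losses, and initially have second moments $O(1/N)$. At a loss, each changes by an operator of norm $O(1/n)$ whose compression to the symmetric subspace is $O(1/n^2)$. Its second moment thus increases by $O(1/n^2)$, and is $O(1/N_1)$ at $t_s$.

By Lemma 2, the conditional means of these observables differ from their mean-field values at $\zeta$ by $o(1)$ in probability. Hence $\zeta$ approaches the set with zero magnetization and energy $-q$ per atom. It stays near this set throughout the window, by continuity of the mean-field flow and because the working point tends to zero.

At zero magnetization, with population $\rho=|\langle0|\zeta\rangle|^2$ and spinor phase $\theta$,

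$$|\langle\mathbf S\rangle|^2=2\rho(1-\rho)(1+\cos\theta),\qquad |\dot\rho|=2\lambda\rho(1-\rho)|\sin\theta| .$$

The energy condition reads $|\langle\mathbf S\rangle|^2=2(1-\rho)$. One solution is $\rho=1$, where the ratio in Eq. (24) vanishes. The others are the orbits $2\rho-1=\tanh^2\lambda(t-t_0)$. The spin-1 identity $|\zeta\cdot\zeta|^2=1-|\langle\mathbf S\rangle|^2$ then gives

$$\lambda_\zeta=\lambda\,|\tanh\lambda(t-t_0)| .$$

Put $b=\lambda|t_1-t_0|$ and $\xi=\tanh b$, so that $4p(1-p)=1-\xi^4$. Integrating separately over the three intervals cut out by $t_0$ and $t_1$,

$$\lambda\int_{-\infty}^\infty e^{-2\Lambda}dt=\frac1{1+\xi}+\frac\xi2+(1-\xi^2)\Big(1+\frac b2\Big)\ge2-\frac32\xi^3\ge1.9\,(1-\xi^4).$$

The first inequality uses $b\ge\xi$ and $(1+\xi)^{-1}\ge1-\xi+\xi^2-\xi^3$. For the second, $0.1-1.5\xi^3+1.9\xi^4$ is smallest at $\xi=45/76$, where it exceeds $0.02$.

On these orbits $\Lambda(t)\ge\lambda|t-t_1|-2\ln2$. Restricting the integral to the window therefore costs a relative error $O(e^{-2\lambda T})$. The factor $e^{\gamma s}$ in Eq. (24) is at least $e^{-\gamma T}$. With $T=(\gamma\lambda)^{-1/2}$, both corrections vanish as $\gamma/\lambda\to0$, which proves Eq. (7). ∎
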